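# A short proof, and a correction, of the classification of strongly regular Cayley graphs over $\mathbb Z_{p^n}\oplus\mathbb Z_{p^n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leifman and Muzychuk classified the strongly regular Cayley graphs over $\mathbb Z_{p^n}\oplus\mathbb Z_{p^n}$ for odd primes $p$. We give a short proof based on one lemma about integer-valued $(-1)$-eigenfunctions of the symplectic Fourier transform. It proves their theorem as stated for every $n\ne4$. For $n=4$ the statement in arXiv:math/0603518 is false, because two families and their complements are missing. We prove the complete classification in that case too.

## 1. Introduction

### Notation and statement

Put $G_n=(p^{-n}\mathbb Z/\mathbb Z)^2\cong\mathbb Z_{p^n}\oplus\mathbb Z_{p^n}$, so that $G_0\subset G_1\subset\cdots$ and $pG_n=G_{n-1}$. The cyclic subgroups of $G_n$ form a tree $\Delta_n$, rooted at the zero subgroup $o$. *Level* $i$ consists of the cyclic subgroups of order $p^i$, and the leaves form level $n$. A *path* $o=v_0,v_1,\dots,v_n$ runs from the root to a leaf.

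The father of $u\ne o$ is $u'=pu$. The sons of a non-leaf $u$ form a *block* $B(u)$. The block $B(o)$ has $p+1$ elements, and every other block has $p$. We write $B(Q)=\bigcup_{u\in Q}B(u)$.

A *set* will mean a subset $S$ of $\Delta_n\setminus\{o\}$, and complements are taken in $\Delta_n\setminus\{o\}$. Let $\Gamma(S)$ be the Cayley graph over $G_n$ whose connection set consists of all generators of the members of $S$. A strongly regular graph is *trivial* if it or its complement is a disjoint union of cliques.

Let $0\le a_1\le p+1$ and $0\le a_2,\dots,a_n\le p-1$. A set $H$ is *homogeneous of type* $(a_1,\dots,a_n)$ if
$$|H\cap B(u)|=a_{i+1}+1_H(u)\qquad\text{for every $u$ on level $i<n$.}$$

The *core* $S^h$ of $S$ is a homogeneous set obtained from $S$ by adding blocks disjoint from $S$ and deleting blocks contained in $S$, with level 1 unchanged. This is the set $S^h$ constructed in [6, Proposition 5.7]. It is unique if it exists. Indeed, if two cores agree up to level $i\ge1$, their parameters $a_{i+1}$ are congruent modulo $p$, hence equal, so the cores agree on level $i+1$. Taking cores commutes with taking complements.

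**Theorem.** *Let $p$ be a prime and $n\ge1$.*

**(a)** *Every strongly regular Cayley graph over $G_n$ is $\Gamma(S)$ for some set $S$.*

**(b)** *Let $p$ be odd and $\emptyset\ne S\subsetneq\Delta_n\setminus\{o\}$. Then $\Gamma(S)$ is a non-trivial strongly regular graph if and only if $S$ or its complement has one of the following forms.*

- **(H)** *It is homogeneous of type $(a_1,b,\dots,b)$, other than $(1,0,\dots,0)$ and $(p,p-1,\dots,p-1)$.*
- **(R)** *$n\ge3$ and it is a disjoint union $H\sqcup B(Q)$. Here $H$ is homogeneous of type $(a_1,0,\dots,0,b)$ with $b>0$, and $Q\subseteq\Delta_{n-2}\setminus\{o\}$. If $n=3$, then $|Q|=b$. If $n>3$, then $\Gamma(Q)$ is a non-trivial strongly regular graph over $G_{n-2}$, and $Q^h$ has type $(0,\dots,0,b)$ or $(p,p-1,\dots,p-1,b-1)$.*
- **(E1)** *$n=4$ and it is the union of level 2 and a homogeneous set of type $(0,0,1,1)$.*
- **(E2)** *$n=4$ and it is obtained from a homogeneous set $H$ of type $(2,0,p-1,p-2)$ as follows. Add $B(u)$ for the $p-1$ vertices $u\notin H$ on level 1, and delete $B(w)$ for the two vertices $w\in H$ on level 2.*

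With (E1) and (E2) omitted, this is [6, Theorem 1.6]. To compare the statements, identify $G_n/G_1$ with $G_{n-1}$ by multiplication by $p$. The quotient map $\varphi$ of [6] then sends each vertex to its father, so in (R) we have $H=S^h$ and $Q=\varphi(S\setminus S^h)$. Section 6 shows that (E1) and (E2) cannot be omitted.

### Previous work

Davis [3] and Leung and Ma [7] constructed examples with Paley parameters. The classification is due to Leifman and Muzychuk [6]. It is presented by the same Schur ring method in Fatigato's thesis [5], and it is quoted in recent work such as [9]. I know of no other proof and of no earlier correction. For $p=2$, Malandro and Smith [8] give an enumeration algorithm. All statements about [6] below refer to its arXiv text; I have not compared the journal version.

The proof in [6] computes the characters of the rational Schur ring and evaluates them on homogeneous sets. It treats the two possible valencies separately. It then restricts the type of the core by a long series of digit estimates, with separate cases for $n=4,5,6$.

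### What is new

Besides the correction, there are two new ideas.

1. For odd $p$, the indicator function of the connection set of a non-trivial strongly regular Cayley graph is *fixed* by the symplectic Fourier transform, after its value at $0$ is adjusted.
2. Consequently the defect $|S\cap B(u)|-1_S(u)$ extends to a $(-1)$-eigenfunction. Its values along every path are base-$p$ digits of one and the same integer, and its block averages have the same property.

Lemma 3 yields both the self-duality and the classification. One telescoping sum replaces the digit estimates, and no case distinction on the valency is needed.

The tree, homogeneous sets and cores come from [6]. So does the argument for the eigenvalue gap in Proposition 4, which uses Delsarte's duality [4]; we prove it in full. Part (a) is the classical multiplier argument (compare [1]).

Apart from character orthogonality, we use only the following textbook facts [2, §9.1]. A regular graph, neither complete nor edgeless, is strongly regular if and only if it has exactly two *restricted* eigenvalues $r>s$, that is, eigenvalues on the vectors with sum zero. If it has $\nu$ vertices, then $r,s$ are integers or equal $(-1\pm\sqrt\nu)/2$, so they are integers when $\nu$ is a square. It is trivial if and only if $\{r,s\}$ meets $\{0,-1\}$. If it is non-trivial, then it and its complement are connected.

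## 2. The Fourier transform on the tree

For $x,y\in G_n$ and a function $f$ on $G_n$, put
$$\langle x,y\rangle_n=\exp\bigl(2\pi\mathrm i\,p^n(x_1y_2-x_2y_1)\bigr),\qquad Ff(y)=p^{-n}\sum_{x\in G_n}f(x)\langle x,y\rangle_n .$$
The pairing is non-degenerate and alternating, so $F^2=1$. Call $f$ *self-dual* if $Ff=f$, and *antidual* if $Ff=-f$.

We regard a function on $\Delta_n$ as a function on $G_n$, by evaluating it at the subgroup generated by $x$. These *tree functions* are exactly the functions invariant under multiplication by integers prime to $p$, so $F$ preserves them. Write $f\sim g$ if $f$ and $g$ agree off the root.

Let $[K]$ be the indicator function on $G_n$ of a subgroup $K$. Then $F[K]=p^{-n}|K|\,[K^\perp]$. We have $G_i^\perp=G_{n-i}$, and $L^\perp=L$ for every leaf $L$. So the following functions are self-dual:
$$[L]\ \ (L\text{ a leaf}),\qquad [G_n]+p^n[G_0],\qquad [G_{n-1}]+p^{n-2}[G_1].\tag{1}$$

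For $f$ on $G_n$, define three functions on $G_{n-1}$:
$$Rf=f|_{G_{n-1}},\qquad Uf(y)=\frac1p\sum_{px=y}f(x),\qquad Df=Uf-Rf .$$
For a tree function $f$ and $u\neq o$, this gives
$$Df(u)=\sum_{w\in B(u)}f(w)-f(u).$$
For $g$ on $G_{n-2}$, define $Ig$ on $G_n$ by $Ig(x)=g(px)$ for $x\in G_{n-1}$, and $Ig(x)=0$ otherwise.

**Lemma 1.** *We have $RF=FU$, $UF=FR$ and $FI=IF$. In particular, if $f$ is self-dual, then $Df$ is antidual.*

*Proof.* For $y\in G_{n-1}$ we have $\langle x,y\rangle_n=\langle px,y\rangle_{n-1}$, which gives $RF=FU$. Multiplying by $F$ on both sides gives $FR=UF$.

The function $Ig$ is constant on cosets of $G_1$, so $FIg$ vanishes outside $G_{n-1}$. For $x,y\in G_{n-1}$ we have $\langle x,y\rangle_n=\langle px,py\rangle_{n-2}$. Since $x\mapsto px$ is $p^2$-to-one, $FIg(y)=Fg(py)$. ∎

**Lemma 2.** *If $f$ is a tree function and $Df\sim b$ for a constant $b$, then $f$ agrees off the root with a self-dual function.*

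*Proof.* The function $e=f-b/(p-1)$ satisfies $e(u)=\sum_{w\in B(u)}e(w)$ on levels $1,\dots,n-1$. Hence $e\sim\sum_Le(L)[L]$, where $L$ runs over the leaves. Also $1\sim[G_n]+p^n[G_0]$. Now use (1). ∎

**Lemma 3.** *Let $d$ be an antidual function on $\Delta_m$ with integer values off the root. Put $T(d)=-d(o)/(p-1)$.*

(i) *Along every path, $\sum_{i=1}^mp^{i-1}d(v_i)=T(d)$. In particular, $d$ is constant modulo $p$ on every block.*

(ii) *Let $m\ge2$ and $d^*=p^{-1}URd$, so that $d^*(u)$ is the average of $d$ on $B(u)$ for $u\ne o$. Then $d^*$ is an antidual function on $\Delta_{m-2}$ with integer values off the root, and*
$$T(d)=\sum_{u\in B(o)}d(u)+p^2\,T(d^*).$$

(iii) *If $d=\alpha$ on levels $1,\dots,i$, where $1\le i<m$, then $d\equiv\alpha\pmod p$ on level $i+1$.*

(iv) *If $d$ takes the value $\alpha$ somewhere on level 1, and $|d-\alpha|<p$ off the root, then $d\sim\alpha$.*

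*Proof.* (i) Let $L=v_m$. Since $L^\perp=L$, the functions $d$ and $Fd=-d$ have the same sum over the elements of $L$. This sum is therefore zero:
$$d(o)+(p-1)\sum_{i=1}^mp^{i-1}d(v_i)=0.$$
For the second assertion, take two paths that separate on level $i$ and compare the two expressions for $T(d)$ modulo $p^i$.

(ii) Since $UR=RU$, Lemma 1 shows that $d^*$ is antidual. The average of $p$ integers that are congruent modulo $p$ is an integer. Finally, $p^2d^*(o)=d(o)+(p-1)\sum_{u\in B(o)}d(u)$.

(iii) We have $d^*=\alpha$ on levels $1,\dots,i-1$. By (i),
$$T(d^*)\equiv\alpha\,\frac{p^{i-1}-1}{p-1}\pmod{p^{i-1}}.$$
By (ii), $T(d)\equiv\alpha(1+p+\dots+p^i)\pmod{p^{i+1}}$. Compare this with (i) for $d$.

(iv) By (i), $d=\alpha$ on all of level 1. Now apply (iii) repeatedly. ∎

## 3. Strong regularity and self-duality

If $e$ is the indicator function of the connection set of a Cayley graph over $G_n$, then the valency is $p^nFe(0)$. The restricted eigenvalues are the numbers $p^nFe(y)$ with $y\ne0$.

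**Proof of part (a).** If the graph is strongly regular, these numbers are integers, because $|G_n|$ is a square. For $k$ prime to $p$, the Galois automorphism raising $p^n$-th roots of unity to the $k$-th power sends $Fe(y)$ to $Fe(ky)$. Hence $Fe(ky)=Fe(y)$. So $Fe$ is a tree function, and therefore so is $e=F(Fe)$. ∎

From now on $p$ is odd. Call a set $S$ *self-dual of weight $t$* if $1_S+t[G_0]$ is self-dual, that is, if
$$p^nF1_S=p^n1_S+p^nt[G_0]-t.\tag{2}$$
Then $\Gamma(S)$ has valency $t(p^n-1)$. So $0\le t\le p^n+1$, and the extreme values occur only for the empty set and its complement. By (1), the complement of $S$ is self-dual of weight $p^n+1-t$.

We need one explicit character sum. If $y$ generates the leaf $L=v_n$, the character $\langle\cdot,y\rangle_n$ has kernel $L$. Its sum over the generators of a vertex $u$ on level $i\ge1$ is $p^i1_{u\le L}-p^{i-1}1_{u'\le L}$. Hence, for every set $X$,
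$$p^nF1_X(L)=\sum_{i=1}^np^{i-1}\bigl(p\,1_X(v_i)-|X\cap B(v_{i-1})|\bigr).\tag{3}$$
Say that $X$ *splits* a block if $1_X$ is not constant on it. If $B(v_{i-1})$ is not split, the $i$-th term of (3) is $0$ for $i\ge2$, and is $0$ or $-1$ for $i=1$.

**Proposition 4.** *$\Gamma(S)$ is a non-trivial strongly regular graph if and only if $S$ is self-dual of weight $t$ with $2\le t\le p^n-1$.*

*Proof.* Suppose $S$ is self-dual with $0<t<p^n+1$. By (2), the restricted eigenvalues are exactly $-t$ and $p^n-t$. So the graph is strongly regular, $t$ is an integer, and the graph is trivial precisely when $t\in\{1,p^n\}$.

It remains to show that $S$ is self-dual whenever $\Gamma(S)$ is a non-trivial strongly regular graph. Let $r>s$ be its restricted eigenvalues. We first show that $r-s=p^n$.

Formula (3) gives two possibilities for any set $X$.

- If $X$ splits no block, then $p^nF1_X$ is constant on the leaves, with value $0$ or $-1$.
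- Otherwise, take a split block on the largest possible level $i$. Take one leaf below a member of $X$ in this block and one below a non-member. The values of $p^nF1_X$ at these leaves differ by exactly $p^i\le p^n$.

Since $\Gamma(S)$ is non-trivial, the second possibility holds for $S$. Thus $r-s\le p^n$.

Define the set $S^+$ by $p^nF1_S\sim s+(r-s)1_{S^+}$. Applying $F$ gives
$$p^nF1_{S^+}\sim\frac{p^{2n}}{r-s}\,1_S+\text{constant}.$$
The graph and its complement are connected, so $S$ contains some but not all leaves. Hence the second possibility holds for $S^+$ too, and $p^{2n}/(r-s)\le p^n$. Therefore $r-s=p^n$.

Now $f=1_S-s[G_0]$ satisfies $Ff\sim1_{S^+}$. The function $f-Ff$ is antidual and has values in $\{-1,0,1\}$ off the root. Since $p>2$, it is constant off the root by Lemma 3(iv). The constant is $0$, because $1_S$ takes both values $0$ and $1$ there. By Lemma 3(i), $f-Ff$ also vanishes at the root. ∎

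For a homogeneous set $H$ of type $(a_1,\dots,a_n)$, put $\tau(H)=\sum_ia_ip^{i-1}$.

**Lemma 5.** *Let $S$ be self-dual of weight $t$, with core $H$. If one of $t$ and $\tau(H)$ lies in $[2,p^n-1]$, then $t=\tau(H)$.*

*Proof.* The sum (3) is the same for $S$ and $H$. For $H$ it telescopes to $p^n1_H(L)-\tau(H)$. For $S$ it equals $p^n1_S(L)-t$, by (2). So $t\equiv\tau(H)\pmod{p^n}$, and both numbers lie in $[0,p^n+1]$. ∎

## 4. The listed sets give strongly regular graphs

**Lemma 6.** *Let $n\ge3$ and $S=H\sqcup B(Q)$, where $H$ is homogeneous of type $(a_1,0,\dots,0,b)$ and $Q\subseteq\Delta_{n-2}\setminus\{o\}$. Then $S$ is self-dual if and only if $Q$ is self-dual of weight $bp^{n-3}$ in $\Delta_{n-2}$.*

*Proof.* Let $g=1_Q+bp^{n-3}[G_0]$ on $\Delta_{n-2}$. Then $Ig=1_{B(Q)}+bp^{n-3}[G_1]$, so
$$1_S-Ig=\Bigl(1_H+\frac bp[G_{n-1}]\Bigr)-\frac bp\Bigl([G_{n-1}]+p^{n-2}[G_1]\Bigr).$$
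Applying $D$ to the first bracket gives the constant $b-b/p$ off the root. By Lemma 2 and (1), $1_S-Ig$ agrees off the root with a self-dual function.

Thus $S$ is self-dual if and only if $Ig+\lambda[G_0]$ is self-dual for some $\lambda$. Both $Ig$ and $FIg=IFg$ vanish on the leaves, while $F[G_0]$ does not. So the condition says that $\lambda=0$ and $Fg=g$. ∎

We now prove the "if" direction of (b). Each listed set has an evident core $H$. By Proposition 4 and Lemma 5, it suffices to check that the set is self-dual and that $2\le\tau(H)\le p^n-1$.

**(H).** Here $D1_S\sim b$, so $S$ is self-dual by Lemma 2. The number $\tau(S)=a_1+b(p+\dots+p^{n-1})$ lies outside $[2,p^n-1]$ exactly for the empty set, its complement, and the two excluded types.

**(R).** The set $Q$ is self-dual of weight $bp^{n-3}$. For $n=3$ this holds because $1_Q+b[G_0]=\sum_{L\in Q}[L]$. For $n>3$ it follows from Proposition 4 and Lemma 5. So $S$ is self-dual by Lemma 6, and $\tau(H)=a_1+bp^{n-1}$ is in the required range.

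**(E1).** On levels $1,2,3$ the function $D1_S$ has values $p,0,1$, and $D[G_2]$ has values $p-1,-1,0$. So $D(1_S-[G_2])\sim1$. Since $[G_2]$ is self-dual on $G_4$, Lemma 2 shows that $S$ is self-dual. Here $\tau(H)=p^3+p^2$.

**(E2).** Let $w_1,w_2$ be the vertices of $H$ on level 2, and let $u_1,u_2$ be their fathers. The $w_i$ are leaves of $\Delta_2$, so $e=I([w_1]+[w_2])$ is self-dual. It equals $2$ on levels 0 and 1, equals $1$ on the blocks $B(u_i)$ and $B(w_i)$, and vanishes elsewhere. The values of $D1_S$ and $De$ are as follows.

| vertex | $D1_S$ | $De$ |
|---|---|---|
| $u_1,u_2$ | $0$ | $p-2$ |
| other vertices on level 1 | $p$ | $-2$ |
| $w_1,w_2$ | $-1$ | $p-1$ |
| other sons of $u_1,u_2$, and sons of $w_1,w_2$ | $p-1$ | $-1$ |
| other vertices on levels 2 and 3 | $p-2$ | $0$ |

So $D(1_S+e)\sim p-2$, and $S$ is self-dual by Lemma 2. Here $\tau(H)=p^4-p^3-p^2+2$. ∎

## 5. There are no other sets

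Let $S$ be self-dual of weight $t\in[2,p^n-1]$. We show by induction on $n$ that $S$ or its complement is on the list. The two types excluded in (H) cannot occur, by Lemma 5. For $n=1$ every set is homogeneous, so let $n\ge2$.

Put $a_1=|S\cap B(o)|$ and $d=D(1_S+t[G_0])$. By Lemma 1, $d$ is antidual on $\Delta_{n-1}$. For $u\ne o$,
$$d(u)=|S\cap B(u)|-1_S(u)\in\{-1,0,\dots,p\}.$$
Let $T=T(d)$. Evaluating $d(o)$ gives $t=a_1+pT$.

### Step 1. Reduction to $p\mid T$

By Lemma 3(i), $d\equiv T\pmod p$ on level 1. Suppose $T\equiv b\pmod p$ with $1\le b\le p-2$. Then $d=b$ on level 1, and $|d-b|<p$ off the root. By Lemma 3(iv), $d\sim b$, so $S$ has form (H).

Otherwise $T\equiv0$ or $-1\pmod p$. Complementation replaces $d$ by $p-1-d$ off the root, so we may assume that $p\mid T$. Let $j$ be the largest integer with $j\le n-2$ and $p^j\mid T$.

### Step 2. Carries

Put $c(o)=0$. On levels $1,\dots,n-1$ define
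$$c(u)=\frac{d(u)+c(u')}p,\qquad h(u)=1_S(u)-c(u').$$
Then
$$|S\cap B(u)|=p\,c(u)+h(u).\tag{4}$$
Along every path, $p^ic(v_i)=\sum_{k=1}^ip^{k-1}d(v_k)$. So Lemma 3(i) reads
$$T=p^ic(v_i)+\sum_{k=i+1}^{n-1}p^{k-1}d(v_k).\tag{5}$$
In particular, $c$ is an integer on levels $1,\dots,j$.

Let $u$ be on one of these levels, and suppose $h(u)\in\{0,1\}$. The left side of (4) lies in $[0,p]$, so there are only three possibilities.

| $h(u)$ | $c(u)$ | $S\cap B(u)$ | $h$ on $B(u)$ |
|---|---|---|---|
| $0$ | $0$ | empty | $0$ |
| $1$ | $0$ | one son | $1$ at that son, $0$ at the others |
| $0$ | $1$ | $B(u)$ | $0$ |

Since $h=1_S$ on level 1, induction shows that the table applies to every vertex on levels $1,\dots,j$.

Thus the vertices with $h=1$ on levels $1,\dots,j+1$ form $a_1$ disjoint chains, each running from level 1 to its *end* on level $j+1$. Call these chains *strands*. Let $Q$ be the set of vertices with $c=1$ on levels $1,\dots,j$. On levels $1,\dots,j+1$, the set $S$ is the disjoint union of the strands and $B(Q)$.

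### Step 3. The case $j=n-2$

Write $T=bp^{n-2}$. Since $t=a_1+bp^{n-1}$ lies in $[2,p^n-1]$, we have $0\le b\le p-1$. By (5), $pc=b$ on level $n-1$. By (4) and the table, $H=S\setminus B(Q)$ is homogeneous of type $(a_1,0,\dots,0,b)$.

If $n=2$, then $Q$ is empty and $S$ has form (H). If $n\ge3$, Lemma 6 shows that $Q$ is self-dual of weight $bp^{n-3}$.

- If $b=0$, then $Q$ is empty and $S$ has form (H).
- If $b>0$ and $n=3$, then $\Gamma(Q)$ has valency $b(p-1)$. So $|Q|=b$ and $S$ has form (R).
- If $b>0$ and $n>3$, then $\Gamma(Q)$ is a non-trivial strongly regular graph by Proposition 4. By induction $Q$ has a core, and $\tau(Q^h)=bp^{n-3}$ by Lemma 5. The first entry of its type is therefore $0$ or $p$. Uniqueness of base-$p$ expansions gives the type $(0,\dots,0,b)$ or $(p,p-1,\dots,p-1,b-1)$, respectively. So $S$ has form (R).

### Step 4. The case $1\le j\le n-3$

Here $T\equiv\delta p^j\pmod{p^{j+1}}$ with $1\le\delta\le p-1$. Let $w$ be on level $j+1$. The integer $pc(w)$ is congruent to $\delta$ modulo $p$ by (5), and lies in $[-1,p]$ by (4). So $pc(w)=\delta$, unless
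$$\delta=p-1,\qquad pc(w)=-1,\qquad h(w)=1,\qquad S\cap B(w)=\emptyset .$$
In the latter case $w$ is the end of a strand, which we call *broken*. Let $N\le p+1$ be the number of broken strands.

Put $\tilde c=c+1$ on the broken strands, and $\tilde c=c$ elsewhere. Then $\tilde c\in\{0,1\}$ on levels $1,\dots,j$, and $\tilde c=\delta/p$ on level $j+1$. For $u$ on levels $1,\dots,j$, averaging $d(w)=pc(w)-c(u)$ over $B(u)$ gives
$$d^*(u)=\sum_{w\in B(u)}c(w)-c(u)=\sum_{w\in B(u)}\tilde c(w)-\tilde c(u).\tag{6}$$

By Lemma 3, $d^*$ is constant modulo $p$ on blocks. For $u$ on level $j$ the last sum in (6) is $\delta$, so $\tilde c$ is constant on each block on level $j$. For $u$ on level $j-1$ that sum is then $0$ or $p$, so $\tilde c$ is constant on each block on level $j-1$. Continuing, $\tilde c$ is constant on every block on levels $1,\dots,j$. Let $\varepsilon\in\{0,1\}$ be its value on level 1.

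Along any path we now have $d^*(v_i)=p\,\tilde c(v_{i+1})-\tilde c(v_i)$ for $1\le i\le j$. The sum in Lemma 3(i) telescopes:
$$T(d^*)\equiv\delta p^{j-1}-\varepsilon\pmod{p^j}.$$
On level 1 we have $d=pc$, so $\sum_{u\in B(o)}d(u)=p\bigl((p+1)\varepsilon-N\bigr)$. By Lemma 3(ii),
$$T\equiv p(\varepsilon-N)+\delta p^{j+1}\pmod{p^{j+2}}.\tag{7}$$
Both congruences are equalities if $j=n-3$.

Comparing (7) with the definition of $\delta$ gives
$$\varepsilon-N\equiv\delta p^{j-1}\pmod{p^j}.$$
If $N=0$, this forces $\varepsilon=j=\delta=1$. If $N>0$, then $\varepsilon=1$ and $\delta=p-1$, so $N\equiv1+p^{j-1}\pmod{p^j}$. Hence $\varepsilon=1$ in all cases, and
$$(j,N,\delta)=(1,0,1),\quad(1,2,p-1)\quad\text{or}\quad(2,p+1,p-1).$$

In the third case, every block on levels 1 and 2 meets a broken strand, so $\tilde c=1$ on both levels. By (6), $d^*=p-1$ on level 1 and $d^*=p-2$ on level 2. This contradicts Lemma 3(iii).

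So $j=1$, and $d^*=\delta-1$ on level 1 by (6). Choose $w$ on level 2 with $pc(w)=1-N$: any vertex if $N=0$, and the end of a broken strand if $N=2$. By (5) and (7), every son $x$ of $w$ has $d(x)\equiv\delta\pmod p$. In fact $d(x)=\delta$. The only alternative is $d(x)=-1$ with $N=2$, and that is impossible because then $x\notin S$. If $n\ge5$, we obtain $d^*(w)=\delta$, again contradicting Lemma 3(iii).

Thus $n=4$, and (7) is an equality. By (5),
$$d(x)=\delta+\frac{1-N}p-c(x')\qquad\text{on level 3.}$$
Together with (4) and the table in Step 2, this describes $S$.

- **$N=0$.** Here $c=1$ on level 1, so $S$ misses level 1 and contains level 2. Each vertex on level 2 has one son in $S$, and $d=1$ on level 3. This is (E1).
- **$N=2$.** On levels 1 and 2, the set $S$ consists of the two broken strands and the blocks below the other $p-1$ vertices of level 1. The two ends have no son in $S$, and every other vertex on level 2 has $p-1$. On level 3, $d=p-1$ at the sons of the two ends and $d=p-2$ elsewhere. This is (E2).

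This completes the proof of the theorem. ∎

## 6. The exceptional families cannot be omitted

Let $n=4$. A set of form (E1) has weight $p^3+p^2$, and the complement of a set of form (E2) has weight $p^3+p^2-1$.

The family (H) is closed under complementation. Its weights $a_1+b(p+p^2+p^3)$ are at most $p+1$ or at least $p^3+p^2+p$. Sets of form (R) and their complements have weights congruent modulo $p^3$ to a number in $[-p,p+1]$. For $p\ge3$, neither exceptional weight is of either kind.

So both families are counterexamples to [6, Theorem 1.6] for every odd $p$. Over $\mathbb Z_{81}\oplus\mathbb Z_{81}$, the weights $36$ and $35$ give strongly regular graphs with parameters
$$(6561,\,2880,\,1269,\,1260)\qquad\text{and}\qquad(6561,\,2800,\,1201,\,1190).$$

Both families arise as candidates in [6] and are wrongly discarded.

The family (E1) appears in the proof of [6, Proposition 6.5]. It is rejected because the least character value on characters of order $p^2$ is not $s$. But by (2) all those characters take the value $r$, which is allowed. As a direct check, the following table gives the contribution of each level of $S$ to the character sum $p^nF1_S(y)$. Every row adds up to $p^41_S(y)-p^3-p^2$.

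| level of $y$ | level 2 of $S$ | level 3 of $S$ | level 4 of $S$ |
|---|---|---|---|
| 1 | $p^4-p^2$ | $p^5-p^3$ | $-p^5-p^4$ |
| 2 | $p^4-p^2$ | $-p^3$ | $0$ |
| 3 | $-p^2$ | $0$ | $p^41_S(y)-p^3$ |
| 4 | $0$ | $p^31_S(y')-p^2$ | $p^41_S(y)-p^3-p^31_S(y')$ |

The complement of (E2) is the last case in the proof of [6, Lemma 6.6], with core of type $(p-1,p-1,0,1)$. It is rejected by a valency computation that is not displayed. This set has
$$p-1,\qquad 2p-2,\qquad p^2+3p-2,\qquad p^3+2p^2+p-2$$
vertices on levels $1,2,3,4$. Its valency is therefore $(p^3+p^2-1)(p^4-1)$, which is exactly the required value.

The classification of graphs with Paley parameters in [6] is unaffected. Such a graph has weight $t=(p^n+1)/2$. For $n\geq2$, the equation $t=a_1+pT$ gives $a_1=(p+1)/2$ and $T\equiv(p-1)/2\pmod p$. Step 1 alone then shows that $S$ is homogeneous of type $\bigl(\frac{p+1}2,\frac{p-1}2,\dots,\frac{p-1}2\bigr)$.
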